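\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sel}{Sel}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unramified $p$-extensions forced by one prime]{The unramified $p$-extensions of $\Q(m^{1/p^j})$ forced by a prime factor of $m$}
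\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R29, 11R34, 11R37}
\keywords{Class group, pure field, Galois cohomology}

\begin{abstract}
Let $p\ge5$ and $N\ne p$ be primes. We attach to $N$ an explicit integer $e$ and show that $p^{\min(j,e)}$ divides the class number of $\Q(m^{1/p^j})$ whenever the exponent of $N$ in $m$ is prime to $p$. The case $m=N\equiv-1\bmod p$, $j=1$ is the divisibility proved by Lang and Wake. We show that the bound is optimal for every $N$ if $p$ is regular, and for every $N\equiv\pm1\bmod p$ if $p$ satisfies Vandiver's conjecture. For regular $p$ this classifies the primes with the property in Kobayashi's conjecture: besides the primes $\pm1\bmod p$ there is exactly one more family, consisting of primes of order three modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}
We fix a prime $p\ge5$ and a prime $N\neq p$, and we let $f$ be the order of $N$ in $\F_p^\times$.

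\subsection{Main results}
Lang and Wake \cite[Theorem A]{LW22} used an Eisenstein congruence to show that $p$ divides the class number of $\Q(N^{1/p})$ when $N\equiv-1\bmod p$. This is a case of a conjecture of Kobayashi \cite{Kob}, known to be true, which says that such an $N$ forces $p$ into the class number of $\Q(m^{1/p})$ for every $p$-th-power-free multiple $m$ of $N$. We ask what an arbitrary prime $N$ forces, in an arbitrary degree $p^j$.

The $\Z_p$-module $H^1(\Z[1/p],\Z_p(3))$ is free of rank one \cite{Sou}. Let $\xi$ be a generator, and for a prime $\ell\ne p$ let $\xi_\ell\in H^1(\F_\ell,\Z_p(3))=\Z_p/(\ell^3-1)$ be its value at Frobenius. Define
\[
e_1=v_p(N-1),\qquad e_2=v_p(N^2-1),\qquad p^{e_3}=\#\,\Z_p/(N^3-1,\xi_N),
\]
and put $e=e_1+e_2+e_3$.

\begin{theoremA}\label{A}
Let $m$ be a positive integer with $p\nmid v_N(m)$. For every $j\ge1$, the class number of $\Q(m^{1/p^j})$ is divisible by $p^{\min(j,e)}$.
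\end{theoremA}

There are three cases in which $e$ can be positive.
\begin{itemize}
\item If $N\equiv-1\bmod p$, then $e=v_p(N+1)$.
\item If $N\equiv1\bmod p$, then $e=2v_p(N-1)+e_3$. This is at least twice the exponent supplied by the genus field. For instance, $25$ divides the class number of $\Q(11^{1/25})$.
\item If $f=3$, then $e=e_3$. By Lemma \ref{unit}, this is positive exactly when
\[
\eta=\prod_{i=1}^{p-1}(1-\zeta_p^i)^{i^2}
\]
is a $p$-th power in $\F_{N^3}$.
\end{itemize}
Theorem \ref{several} is a version for several primes $N$ at once. Our second result shows that the exponent in Theorem \ref{A} cannot be increased.

\begin{theoremA}\label{B}
Assume either that $p$ is regular, or that $N\equiv\pm1\bmod p$ and $p$ does not divide the class number of $\Q(\zeta_p)^+$. Then for each prime $q$ in a set of positive density there is an $a\in\{1,\dots,p-1\}$ such that
\[
\Cl\bigl(\Q((Nq^a)^{1/p^j})\bigr)\otimes\Z_p\cong\Z/p^{\min(j,e)}\Z\qquad\text{for all }j\ge1.
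\]
If $N\equiv\pm1\bmod p$, one can take $a=1$.
\end{theoremA}

The condition on $\Q(\zeta_p)^+$ is Vandiver's conjecture, which holds for all $p<2^{31}$ \cite{HHO}. Taking $j=1$ gives the following completion of Kobayashi's statement.

\begin{corollary}
Let $p$ be regular. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The class number of $\Q(m^{1/p})$ is divisible by $p$ for all $m$ with $p\nmid v_N(m)$.
\item Either $N\equiv\pm1\bmod p$, or $f=3$ and $\eta$ is a $p$-th power in $\F_{N^3}$.
\end{enumerate}
\end{corollary}

For the two smallest values of $p$ we also obtain exact results about $\Q(N^{1/p})$ itself.

\begin{theoremA}\label{C}\hfill
\begin{enumerate}[label=(\alph*)]
\item If $N\equiv-1\bmod5$ and $N\not\equiv-1\bmod25$, then the class number of $\Q(N^{1/5})$ is divisible by $5$ and not by $25$.
\item For $N\ne7$, the class number of $\Q(N^{1/7})$ is divisible by $7$ if and only if $N\equiv\pm1\bmod7$ or $N=x^2+343y^2$ with $x,y\in\Z$.
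\end{enumerate}
\end{theoremA}

The first primes of the form $x^2+343y^2$ are $347$ and $359$. Both have order three modulo $7$.

\begin{remark}
We have not proved Theorem \ref{B} for irregular $p$ when $f\ge3$, and for general $p$ we cannot dispense with the auxiliary prime $q$. Our proofs use Galois cohomology. They do not attach newforms to the unramified extensions, as \cite[Theorem B]{LW22} does.
\end{remark}

\subsection{Earlier work in degree $p$}
Jaulent \cite{Jau} and Iimura \cite{Iim} studied class groups of fields such as $\Q(m^{1/p})$ by filtering the class group of the Galois closure, and obtained bounds for their $p$-ranks. Kobayashi proved his conjecture for $p=5$. Calegari \cite{Cal} explained how to prove it for all $p$ with the cup product method of Wake and Wang-Erickson \cite{WWE}. For $N\equiv1\bmod p$, the $p$-rank of $\Cl(\Q(N^{1/p}))$ is tied to Mazur's Eisenstein ideal \cite{CE,WWE}, and Schaefer and Stubley \cite{SS} analyzed it through Selmer groups of symmetric powers of the Kummer representation.

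Thus Theorem \ref{A} is known when $j=1$ and $f\le2$. The case $j=1$, $f=3$ is within reach of the same methods, although we have not seen it stated. Section \ref{lower} adapts the Selmer group method of \cite{WWE,SS} to modules that are not killed by $p$.

\subsection{Earlier work in degree $p^j$}
Sharifi \cite{Sha} related the augmentation filtration in a Kummer tower to Massey products, and the equations \eqref{system} below are of this kind. Li, Ouyang, Xu and Zhang \cite{LOXZ} showed that the class number of $\Q(N^{1/p^j})$ is prime to $p$ when $p$ is regular and $N$ is a primitive root modulo $p^2$, and they obtained finer results for $p=2,3$. On the modular side, the exponent $v_p(N+1)$ determines the Eisenstein Hecke algebra of level $N^2$ when $N\equiv-1\bmod p$ \cite{LW25}.

\subsection{Why there are three terms}
Informally, the class group has a filtration whose $d$-th layer receives from $N$ a contribution $\Z_p/(N^d-1)$. These contributions are cut down by global classes in $H^1(\Z[1/p],\Z_p(d))$ with $d=3,5,7,\dots$. No such class reaches the first two layers, and only $\xi$ reaches the third. This gives Theorem \ref{A}.

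For Theorem \ref{B} we must remove all the later layers. Modulo $p$ the obstructions are periodic in $d$, so finitely many conditions suffice. Most of them are conditions on the Frobenius of $q$ in a fixed extension, by a reciprocity law in the style of R\'edei's. The others are quadratic in $a$. For these we control only the linear coefficient, and then we choose $a$ to avoid the roots.

\subsection{Layout}
Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{lower}, \ref{upper} and \ref{small}, respectively.

\bigskip
\noindent\textit{Notation.} Fix compatible roots of unity $\zeta_{p^j}$. Let $\epsilon$ be the $p$-adic cyclotomic character and $\omega$ its reduction. We write $I_\ell\subset G_\ell$ for inertia and decomposition groups at $\ell$, and $\tau\in I_N$ for a lift of a generator of tame inertia. Let $\Gamma$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. Put $V^\vee=\Hom_{\rm cts}(V,\Q_p/\Z_p)$, and identify $\F_p$ with $p^{-1}\Z/\Z$. All cochains are continuous, and $\partial$ is the coboundary. A compatible choice of $p$-power roots of $\alpha\in\Q^\times$ defines a Kummer cocycle $\kappa_\alpha\colon G_\Q\to\Z_p(1)$. We use the same symbol for its reduction modulo $p$.

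\section{Constructing unramified extensions}\label{lower}

\subsection{The Kummer tower}\label{tower}
Let $m$ be a positive integer that is not a $p$-th power, and put $K_j=\Q(m^{1/p^j})$. Let $G_\Q$ act linearly and continuously on $\Lambda=\Z_p[[T]]$ by
\[
g\cdot(1+T)^s=(1+T)^{\epsilon(g)s+\kappa_m(g)}\qquad(s\in\Z_p).
\]
The ideals $T^d\Lambda$ are stable, and $T^d\Lambda/T^{d+1}\Lambda\cong\Z_p(d)$. Put $\nu_j=((1+T)^{p^j}-1)/T$. Since $p\ge5$, we have
\begin{equation}\label{nu}
\nu_j\in p^j(1+T\Lambda)+T^3\Lambda.
\end{equation}
The quotient $\Lambda_j=\Lambda/T\nu_j\Lambda$ is the permutation module on the $p^j$-th roots of $m$. Define
\[
C=\Lambda^\vee,\qquad C_j=\Lambda_j^\vee,\qquad W_d=(\Lambda/T^d\Lambda)^\vee.
\]
Then $C_j\subset C=\bigcup_dW_d$ and $W_d/W_{d-1}\cong\Q_p/\Z_p(1-d)$. A different choice of roots of $m$ changes $\kappa_m$ by a coboundary and gives isomorphic modules. The \emph{level} of a cocycle with values in $C$, or in a quotient of $C$, is the least $d$ such that its values come from $W_d$.

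Shapiro's lemma gives $H^1(\Q,C_j)=\Hom(G_{K_j},\Q_p/\Z_p)$. By the double coset formula, a character is unramified at all primes over $\ell$ exactly when its class vanishes in $H^1(I_\ell,C_j)$. By class field theory, the dual of $\Cl(K_j)\otimes\Z_p$ is therefore
\[
X_j=\ker\Bigl(H^1(\Q,C_j)\to\prod_\ell H^1(I_\ell,C_j)\Bigr).
\]

\subsection{Selmer groups}
Let $V$ be a finite $G_\Q$-module of $p$-power order. Suppose given subgroups $L_v\subset H^1(\Q_v,V)$, almost all equal to the unramified subgroup. Let $\Sel\subset H^1(\Q,V)$ be the Selmer group they define, and let $\Sel^*\subset H^1(\Q,V^\vee(1))$ be the one defined by their orthogonal complements. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} states that
\begin{equation}\label{GW}
\frac{\#\Sel}{\#\Sel^*}=\frac{\#H^0(\Q,V)}{\#H^0(\Q,V^\vee(1))}\prod_{v\le\infty}\frac{\#L_v}{\#H^0(\Q_v,V)}.
\end{equation}
The factor at a prime $\ell$ is $1$ if $L_\ell$ is the unramified subgroup, including for $\ell=p$. If $L_\ell$ is the whole group, the factor is $\#H^0(\Q_\ell,V^\vee(1))$, multiplied by $\#V$ when $\ell=p$.

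\begin{lemma}\label{exist}
Let $Y$ be a finite $\F_p[\Gamma]$-module, and let $Y^-$ be the $(-1)$-eigenspace of complex conjugation.
\begin{enumerate}
\item We have $\dim H^1(\Gamma,Y)\ge\dim Y^-+\dim H^0(\Q_N,Y^\vee(1))$.
\item If $Y^-\ne0$ and $H^0(\Q_N,Y)=0$, then there is a cocycle $\Gamma\to Y$ with non-zero class that vanishes on $G_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply \eqref{GW} with $L_p$ the whole group, and note that $H^0(\Q,Y^\vee(1))$ is contained in $H^0(\Q_p,Y^\vee(1))$. Take $L_N$ to be the whole group for (1), and zero for (2).
\end{proof}

\begin{lemma}\label{unit}
The space $H^1(\Z[1/p],\F_p(3))$ is one-dimensional. We have $e_3>0$ if and only if $N^3\equiv1\bmod p$ and $\eta$ is a $p$-th power in $\F_{N^3}$.
\end{lemma}
\begin{proof}
The $\omega^{-2}$-eigenspace of $\Cl(\Q(\zeta_p))\otimes\F_p$ vanishes, by a theorem of Kurihara \cite{Kur}. Kummer theory then identifies $H^1(\Z[1/p],\F_p(3))$ with the $\omega^{-2}$-eigenspace of $\Z[\zeta_p,1/p]^\times\otimes\F_p$, which is a line. In an even eigenspace, the index of the cyclotomic units equals the order of the class group \cite[Theorem 15.7]{Was}. So $\eta$ spans this line, as does $\xi\bmod p$. If $N^3\equiv1\bmod p$, then $\xi\bmod p$ restricts to an unramified homomorphism on $G_N$. It vanishes on $\Frob_N$ if and only if it vanishes on $\Frob_N^3$, which gives the criterion.
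\end{proof}

\subsection{The lower bound}
Let $\Sigma$ be a non-empty set of primes $\ell\ne p$ with $p\nmid v_\ell(m)$. Put
\[
Q_1=\bigoplus_{\ell\in\Sigma}\Z_p/(\ell-1),\quad Q_2=\bigoplus_{\ell\in\Sigma}\Z_p/(\ell^2-1),\quad Q_3=\Bigl(\bigoplus_{\ell\in\Sigma}\Z_p/(\ell^3-1)\Bigr)\Big/\Z_p\cdot(\xi_\ell)_\ell.
\]

\begin{theorem}\label{several}
If $j=b_1+b_2+b_3$ with $b_i\ge0$, then the class number of $K_j$ is divisible by $\prod_{i=1}^3\#(Q_i/p^{b_i}Q_i)$.
\end{theorem}

Theorem \ref{A} follows by taking $\Sigma=\{N\}$ and choosing the $b_i$ so that $\sum_i\min(b_i,e_i)=\min(j,e)$.

\begin{proof}
Consider the Galois-stable ideal
\[
J=(p^j,\ p^{b_2+b_3}T,\ p^{b_3}T^2,\ T^3)\subset\Lambda,
\]
and put $M=\Lambda/J$ and $V=M^\vee$. By \eqref{nu} we have $\nu_j\in J$, so $V\subset C_j$. Let $\Sel\subset H^1(\Q,V)$ consist of the classes that are unramified at every prime outside $\Sigma$, including $p$.

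We first show that $\Sel$ maps into $X_j$. For $\ell\in\Sigma$, the group $I_\ell$ acts on $\Lambda$ through multiplication by $(1+T)^{\kappa_m}$, and $\kappa_m(I_\ell)=\Z_p$. Hence $H^1(I_\ell,V)\to H^1(I_\ell,C_j)$ is the map $V/TV\to C_j/TC_j$. It is dual to $\Lambda_j[T]\to M[T]$, which is zero because $\Lambda_j[T]=\Z_p\nu_j$.

Next we show that $\Sel\to X_j$ is injective. It suffices that $H^1(\Q,V)\to H^1(\Q,C)$ be injective, that is, that $H^0(\Q,C)\to H^0(\Q,C/V)$ be onto. Dually, we need the map of coinvariants $J_{G_\Q}\to\Lambda_{G_\Q}=\Lambda/T\Lambda$ to be injective. We have $J_{G_\Q}=(J/TJ)_{G_\Q}$. The module $(J\cap T\Lambda)/TJ$ is a subquotient of $T\Lambda/T^4\Lambda$. Since $\omega$, $\omega^2$ and $\omega^3$ are non-trivial, it has no coinvariants. Thus $J_{G_\Q}=J/(J\cap T\Lambda)$, as required.

It remains to bound $\#\Sel$ from below. The elements $p^{b_2+b_3}$, $p^{b_3}T$ and $T^2$ give an isomorphism of Galois modules
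\[
M[T]\cong\Z/p^{b_1}\oplus\Z/p^{b_2}(1)\oplus\Z/p^{b_3}(2),
\]
and $M[T]=M^{I_\ell}$ for $\ell\in\Sigma$. We also have $\#H^0(\Q,V)=p^j$, $\#H^0(\R,V)=p^{j+b_3}$ and $H^0(\Q,M(1))=0$. So \eqref{GW} gives
\begin{equation}\label{count}
\#\Sel=\#\Sel^*\cdot p^{-b_3}\prod_{\ell\in\Sigma}\prod_{i=1}^3\gcd(p^{b_i},\ell^i-1).
\end{equation}

The class $\xi$ has order $p^{b_3}$ in the cohomology of $\Z/p^{b_3}(3)=T^2M(1)$. It keeps this order in $H^1(\Q,M(1))$, because $(M/T^2M)(1)$ has no invariants. Away from $p$ it is unramified, hence orthogonal to the unramified classes. It is orthogonal to the unramified classes at $p$ as well, since $V^{I_p}=(M/TM)^\vee$ annihilates $T^2M$. Therefore $\Sel^*$ contains a copy of the kernel of
\[
\Z/p^{b_3}\to\bigoplus_{\ell\in\Sigma}\Z_p/(p^{b_3},\ell^3-1),\qquad1\mapsto(\xi_\ell)_\ell.
\]
This kernel has order $p^{b_3}\,\#(Q_3/p^{b_3}Q_3)/\prod_\ell\gcd(p^{b_3},\ell^3-1)$. Substituting in \eqref{count} finishes the proof.
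\end{proof}

\section{Radicands for which the bound is attained}\label{upper}
We assume the hypothesis of Theorem \ref{B} in this section. Call an integer $d$ \emph{irregular} if the $\omega^{1-d}$-eigenspace of $\Cl(\Q(\zeta_p))\otimes\F_p$ is non-zero, and \emph{regular} otherwise. Congruences on $d$ are taken modulo $p-1$.

Since Vandiver's conjecture holds for $p$, an irregular $d$ is even and its eigenspace is a line \cite[Theorem 10.9]{Was}. The classes $d\equiv0,2,4$ are regular, by \cite[Proposition 6.16]{Was} and Herbrand's theorem. An irregular $d$ also satisfies $1-d\not\equiv d-1$, because the class number of $\Q(\sqrt{-p})$ is less than $p$ for $p\equiv3\bmod4$.

Let $q\nmid Np$ be a prime that is a primitive root modulo $p^2$. There is a unique $a_0\in\F_p$ such that $Nq^{a_0}$ is a $p$-th power in $\Q_p$, and it depends only on $q\bmod p^2$. We take
\[
m=Nq^a,\qquad1\le a\le p-1,\qquad a\not\equiv a_0\bmod p,\qquad\kappa_m=\kappa_N+a\kappa_q.
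\]
Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Npq\infty$.

\subsection{Cocycles that vanish at $p$}
For a $G$-module $V$, let $Z(V)$ be the group of cocycles $G\to V$ that vanish identically on $G_p$. This functor is left exact. Put $Z_d=Z(\F_p(1-d))$. It injects into $H^1(G,\F_p(1-d))$, because $G_p$ and $G$ have the same invariants in $\F_p(1-d)$.

\begin{lemma}\label{Zd}\hfill
\begin{enumerate}
\item Let $d\not\equiv0$. The elements of $Z_d$ factor through $\Gamma$, so $Z_d$ is independent of $q$. If $d$ is regular and $Z_d\ne0$, then $f\mid d$ and $Z_d$ is spanned by one cocycle, which is ramified at $N$. If $d$ is irregular, then $\dim Z_d\le2$, and in the case of equality some element is ramified at $N$.
\item If $d\equiv0$, then $Z_d$ is spanned by a cocycle in the class of $\kappa_N+a_0\kappa_q$.
\item For $d=2,3$, the group $Z(W_d/W_{d-1})$ is cyclic of order dividing $p^{e_d}$.
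\end{enumerate}
\end{lemma}
\begin{proof}
Let $c$ be a cocycle with values in $\Q_p/\Z_p(1-d)$, and let $\ell\ne p$. The restriction of $c$ to $I_\ell$ is a Frobenius-equivariant homomorphism on the quotient $\Z_p(1)$. It is thus determined by one value, and that value is killed by $\ell^d-1$. So for $d\not\equiv0$ the elements of $Z_d$ are unramified at $q$. Those that are also unramified at $N$ give unramified characters of $\Q(\zeta_p)$. This proves (1), and (2) is Kummer theory.

For (3), the map $c\mapsto c(\tau)$ is injective on the $p$-torsion by (1). Hence it embeds $Z(W_d/W_{d-1})$ in $(\Q_p/\Z_p)[N^d-1]$, which settles $d=2$. For $d=3$, local duality identifies the target with the dual of $H^1(\F_N,\Z_p(3))$. The invariants of $c\cup\xi$ vanish away from $N$, so the invariant at $N$ vanishes too. The image therefore lies in the annihilator of $\xi_N$, which has order $p^{e_3}$.
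\end{proof}

Put $x=T-T^2/2+T^3/3$. For $g\in G$ we have
\[
g\cdot x^i\equiv\epsilon(g)^ix^i\bigl(1+\kappa_m(g)x+\tfrac12\kappa_m(g)^2x^2\bigr)\bmod T^{i+3}.
\]
Evaluating at $x^{d-1}$, $-x^{d-2}$ and $x^{d-3}$ identifies a cocycle in $W_d/W_{d-3}$ with a triple of cochains $z_i\colon G\to\Q_p/\Z_p(1-d+i)$ satisfying
\begin{equation}\label{system}
\partial z_0=0,\qquad\partial z_1=-\kappa_m\cup z_0,\qquad\partial z_2=-\kappa_m\cup z_1-\tfrac12\kappa_m^2\cup z_0.
\end{equation}
Here $\kappa_m^2$ is the pointwise square. The first two equations describe cocycles in $W_d/W_{d-2}$. We say that $d$ is \emph{blocked} if every $\F_p$-valued solution of \eqref{system} vanishing on $G_p$ has $z_0=0$. This depends only on $d\bmod p-1$, and it is automatic if $Z_d=0$.

\begin{proposition}\label{choice}
For each $q$ in a set of positive density there is an $a$ as above, equal to $1$ if $f\le2$, such that:
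\begin{enumerate}[label=(\roman*)]
\item every $d$ is blocked;
\item $Z(W_4/W_2)=Z(W_3/W_2)$;
\item if $f=1$, then $\kappa_m\cup c\ne0$ in $H^2(\Q_N,\F_p)$ for all regular $d$ and all non-zero $c\in Z_d$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{B}, given Proposition \ref{choice}]
We first show that
\begin{equation}\label{three}
Z(C/W_2)=Z(W_3/W_2).
\end{equation}
If not, there is a $z\in Z(C/W_2)$ whose image $\bar z\in Z(C/W_3)$ has order $p$. Let $d\ge4$ be its level and let $z_0\in Z_d$ be its image in $W_d/W_{d-1}$, so that $z_0\ne0$. Condition (i) excludes $d\ge6$, and (ii) excludes $d=4$. So $d=5$, and $f\mid5$ by Lemma \ref{Zd}. If $f=1$, then $\bar z$ shows that $\kappa_m\cup z_0$ is a coboundary, contrary to (iii). If $f=5$, then $e_3=0$, so $pz\in Z(W_3/W_2)=0$ and $z$ contradicts (i). This proves \eqref{three}.

Since $m$ is not a $p$-th power in $\Q_p$, the extension $\Q_p(m^{1/p})/\Q_p$ is not Galois, and so it is ramified. Hence $m$ is not a $p$-th power in the maximal unramified extension of $\Q_p$, and $I_p$ permutes the $p^j$-th roots of $m$ transitively. Thus $C^{I_p}=W_1=C^G$. It follows that each class in $X_j$ has a unique representative $G\to C_j$ that vanishes on $I_p$. So $X_j$ embeds in the group $X$ of all cocycles $G\to C$ that vanish on $I_p$.

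An element of $X$ maps $G_p$ into $C^{I_p}=W_1$, so it gives an element of $Z(C/W_1)$. By \eqref{three}, it has level at most $3$. The elements of level at most $1$ are the characters of $G$ unramified at $p$, and they form a cyclic group of order $p^{e_1}$. By Lemma \ref{Zd}(3), the next two graded pieces of $X$ are cyclic of orders dividing $p^{e_2}$ and $p^{e_3}$. Hence $\#X\le p^e$.

If $f>1$, at most one $e_i$ is non-zero, so $X$ is cyclic. If $f=1$, then (iii) shows that no element of order $p$ has level $2$ or $3$, and again $X$ is cyclic.

Finally, let $z\in X_j$. It takes values in $C_j\cap W_3$. By \eqref{nu}, this module is killed by $p^jT$, and $\nu_j$ acts on it as $p^j$. So $p^jz$ takes values in $W_1$, and it is a character unramified outside $N$. Since $z$ is a coboundary on $I_N$, we have $z(\tau)\in TC_j$, and so $p^jz(\tau)=\nu_jz(\tau)=0$. Thus $p^jz=0$. We conclude that $X_j$ is cyclic of order at most $p^{\min(j,e)}$, and Theorem \ref{A} gives equality.
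\end{proof}

\subsection{A reciprocity law}
Let $Y$ be a finitely generated $\Z_p$-module with a continuous action of $\Gamma$, such that the composition factors of $Y/pY$ are non-trivial powers of $\omega$. A \emph{test pair} consists of cocycles
\[
y\colon\Gamma\to Y,\qquad z\colon\Gamma\to Y^\vee[p]
\]
with $z\cup y=0$ in $H^2(\Q_N,\F_p)$. The map $H^2(\Gamma,\F_p)\to H^2(\Q_N,\F_p)$ is injective. Indeed $H^2(\Q_p,\F_p)=0$, so by Poitou--Tate duality the kernel is dual to the group of elements of $\Z[1/Np]^\times\otimes\F_p$ that are locally trivial at $N$ and $p$, which is zero. We may therefore fix a cochain
\[
\phi\colon\Gamma\to\F_p,\qquad\partial\phi=-z\cup y.
\]
If $\sigma\in\Gamma$ and $\omega(\sigma)$ generates $\F_p^\times$, then $\sigma-1$ is invertible on $Y$, and we put
\[
\Phi(\sigma)=\phi(\sigma)-\bigl\langle z(\sigma),\sigma(\sigma-1)^{-1}y(\sigma)\bigr\rangle.
\]
This depends on $y$ only modulo $p$.

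For a closed subgroup $H\subset\Gamma$, write $H'$ for its closed commutator subgroup. If $H$ acts trivially on $Y/pY$, then $z$ and $y\bmod p$ are homomorphisms on $H$, and they vanish on $H'$. The identity $\phi(gh)=\phi(g)+\phi(h)+\langle z(g),gy(h)\rangle$ then shows that $\phi|_{H'}$ is a homomorphism and that
\begin{equation}\label{comm}
\phi([g,h])=\langle z(g),y(h)\rangle-\langle z(h),y(g)\rangle,\qquad\Phi(\sigma\gamma)=\Phi(\sigma)+\phi(\gamma)
\end{equation}
for $g,h\in H$ and $\gamma\in H'$.

We fix the common sign of the local invariants so that $\inv_\ell(\kappa_\alpha\cup\chi)=-v_\ell(\alpha)\chi(\Frob_\ell)$ for unramified characters $\chi$.

\begin{lemma}\label{recip}
Let $\alpha\in\{q,m\}$, and let $\psi\colon G\to Y^\vee(1)$ be a cochain with $\partial\psi=-\kappa_\alpha\cup z$. Then $\beta=\kappa_\alpha\cup\phi+\psi\cup y$ is a $2$-cocycle with values in $\Q_p/\Z_p(1)$. For every Frobenius element $\sigma\in\Gamma$ at $q$,
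\[
v_q(\alpha)\Phi(\sigma)=\inv_N\beta+\inv_p\beta.
\]
\end{lemma}
\begin{proof}
The Leibniz rule gives $\partial\beta=0$. On the decomposition group belonging to $\sigma$ we have $y=\partial t$, where $t=(\sigma-1)^{-1}y(\sigma)$. There $\chi=\phi-z\cup t$ is an unramified character with $\chi(\sigma)=\Phi(\sigma)$, and $\beta+\partial(\psi\cup t)=\kappa_\alpha\cup\chi$. So $\inv_q\beta=-v_q(\alpha)\Phi(\sigma)$. The invariants of $\beta$ at $N$, $p$ and $q$ sum to zero.
\end{proof}

\subsection{The obstructions}\label{obstructions}
We now fix the residue class of $q$ modulo $Np^2$. Modulo $p^2$ we take a primitive root for which $a_0\ne1$. If $f>1$, we take any invertible class modulo $N$.

If $f=1$, the class modulo $N$ needs care. In this case $H^1(\Q_N,\F_p)$ is a plane, and the cup product is a non-degenerate alternating form on it. As $q$ runs through the $p$ classes in $\F_N^\times/\F_N^{\times p}$, the class $\kappa_q$ runs through the unramified line. For each $d\not\equiv0$ choose, if possible, an element $c_d\in Z_d$ ramified at $N$. The requirement $(\kappa_N+\kappa_q)\cup c_d\ne0$ at $N$ excludes one class of $q$. There are at most $p-2$ such requirements, so we can meet them all with $q$ not a $p$-th power modulo $N$. With $a=1$, condition (iii) then holds for $d\not\equiv0$ by Lemma \ref{Zd}(1). It holds for $d\equiv0$ because, at $N$,
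\[
\kappa_m\cup(\kappa_N+a_0\kappa_q)=(a_0-1)\,\kappa_N\cup\kappa_q\ne0.
\]

From now on $q$ varies in the fixed residue class, and $\sigma\in\Gamma$ is a Frobenius element at $q$. The classes of $\kappa_q\bmod p$ on $G_N$ and on $G_p$ no longer depend on $q$. A \emph{constant} is an element of $\F_p$ independent of $q$ and $a$. All test pairs below are also independent of $q$ and $a$.

Let $H_0$ and $H_1$ be the subgroups of $\Gamma$ that fix $\Q(\zeta_p)$ and $\Q(\zeta_p,N^{1/p})$, respectively. Restriction embeds $\bigoplus_{w\bmod p-1}H^1(\Gamma,\F_p(w))$ in $\Hom(H_0,\F_p)$.

\begin{lemma}\label{even}
Let $d$ be even and regular, with $Z_d\ne0$. Let $Y$ be $\F_p(d-1)$ or $\Z_p(d-1)$, and let $y\colon\Gamma\to Y$ be a cocycle that vanishes on $G_N$ and has non-zero class modulo $p$. There are a test pair $(y,z)$ with $\phi|_{H_0'}\ne0$ and constants $\mu_0,\mu_1$ with the following property. If $\partial z_1=-\kappa_m\cup z_0$ for some non-zero $z_0\in Z_d$ and some $z_1\colon G\to Y^\vee(1)$ vanishing on $G_p$, then
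\[
a(\Phi(\sigma)-\mu_1)=\mu_0.
\]
\end{lemma}
\begin{proof}
Let $z$ be a generator of $Z_d$ if $d\not\equiv0$, and let $z=\kappa_N$ if $d\equiv0$. Then $z(\tau)\ne0$ and $y(\tau)=0$. So $z$ and $y\bmod p$ are linearly independent on $H_0$, and $\phi|_{H_0'}\ne0$ by \eqref{comm}.

Suppose that $d\not\equiv0$. We may assume $z_0=z$. Apply Lemma \ref{recip} with $\alpha=m$ and $\psi=z_1$. On each of $G_N$ and $G_p$, the cochain $\phi$ is a character and $\beta=(\kappa_N+a\kappa_q)\cup\phi$. So $\inv_N\beta+\inv_p\beta$ has the form $\mu_0+a\mu_1$.

Suppose that $d\equiv0$. The existence of $z_1$ is unaffected by changing $\kappa_m$ by a coboundary. We may thus normalize $\kappa_N$ and $\kappa_q$ to vanish at a fixed element of $G_p\setminus\ker\omega$. Then the cocycle $\kappa_q|_{G_p}\bmod p$ is independent of $q$, and we may assume $z_0=\kappa_N+a_0\kappa_q$. Put
\[
\psi=(a-a_0)^{-1}\bigl(z_1-\tfrac12z_0^2\bigr)-\tfrac12a_0\kappa_q^2,
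\]
using any lift of $a_0$ to $\Z$. We have $\kappa_m=z_0+(a-a_0)\kappa_q$ modulo $p$, and $\partial(\tfrac12c^2)=-c\cup c$ for any cocycle $c$ in $\F_p(1)$. Hence $\partial\psi=-\kappa_q\cup\kappa_N$. Apply Lemma \ref{recip} with $\alpha=q$. On $G_N$ we have $\beta=\kappa_q\cup\phi$ with $\phi$ a character. On $G_p$ we have $\beta=\kappa_q\cup\phi-\tfrac12a_0\kappa_q^2\cup y$. Both invariants are constants, so the claim holds with $\mu_0=0$.
\end{proof}

\begin{lemma}\label{odd}
Let $f\ge3$, and let $d$ be odd with $Z_d\ne0$. One of the following holds.
\begin{enumerate}
\item For every $q$, the integer $d$ is blocked for all but at most two values of $a$.
\item There are a test pair and a constant $\mu$ such that $H_1$ acts trivially on $Y$, $\phi|_{H_1'}\ne0$, and the conclusion of (1) holds for every $q$ with $\Phi(\sigma)\ne\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $p$ is regular, so $f\mid d$ and $Z_d=\F_pc$ with $c$ ramified at $N$. Neither $d-1$ nor $d-2$ is divisible by $f$, so neither is divisible by $p-1$. In particular $Z_{d-1}=0$.

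Let $U$ be the $\Gamma$-module $(W_d/W_{d-2})[p]$ formed with $\kappa_N$ in place of $\kappa_m$. It is a non-split extension of $\F_p(1-d)$ by $\F_p(2-d)$. Neither factor is $\F_p(1)$, so every cocycle $G\to U$ is unramified at $q$ and factors through $\Gamma$. At most one $z\in Z(U)$ lifts $c$, since $Z_{d-1}=0$. Both its existence and its value are independent of $q$.

Suppose that $d$ is not blocked for three values of $a$. For each of them choose a solution of \eqref{system} that vanishes on $G_p$ and has $z_0=c$. Interpolate $z_1$ and $z_2$ by polynomials in $a$ of degree at most two, with cochains as coefficients. The second equation then holds identically in $a$. The coefficient of $a^2$ in $z_1$ thus lies in $Z_{d-1}=0$, and we can write $z_1=s+as'$. Now both sides of the third equation have degree at most two, so it too holds identically. If $t'$ is the coefficient of $a$ in $z_2$, we find
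\begin{gather*}
\partial s=-\kappa_N\cup c,\qquad\partial s'=-\kappa_q\cup c,\\
\partial t'+\kappa_N\cup s'=-\kappa_q\cup s-(\kappa_q\kappa_N)\cup c.
\end{gather*}
These equations say that $z=(c,s)$ lies in $Z(U)$, and that the cochain $\psi=(s',t')$ in $U(1)$ satisfies $\partial\psi=-\kappa_q\cup z$. Note that $\psi$ vanishes on $G_p$. In particular, (1) holds if $c$ has no lift $z$.

Assume that $z$ exists, and put $Y=U^\vee$. Its composition factors are $\F_p(d-1)$ and $\F_p(d-2)$, and both are non-trivial on $G_N$. Lemma \ref{exist}(2) gives a non-zero cocycle $y\colon\Gamma\to Y$ vanishing on $G_N$. In the situation of the previous paragraph, Lemma \ref{recip} shows that $\Phi(\sigma)$ equals the constant $\mu=\inv_N(\kappa_q\cup\phi)+\inv_p(\kappa_q\cup\phi)$.

It remains to show that $\phi|_{H_1'}\ne0$. Let $\bar y$ be the image of $y$ in the quotient $\F_p(d-2)$ if this image is non-zero. Otherwise let $\bar y=y$, with values in $\F_p(d-1)$. Then $\bar y$ is non-zero and vanishes on $G_N$, so it is not a coboundary. The cocycles $c$ and $\kappa_N$ are ramified at $N$ and take values in different twists of $\F_p$. Hence $\bar y$, $c$ and $\kappa_N$ are linearly independent on $H_0$, and so $\bar y$ and $c$ are linearly independent on $H_1$.

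The submodule $z(H_1)\subset U$ maps onto $\F_p(1-d)$, so it equals $U$. If $\phi|_{H_1'}$ were zero, then \eqref{comm} would show that $y$ vanishes on the kernel of $z|_{H_1}$. Then $\bar y|_{H_1}$ would be the composite of $z$ with an equivariant map from $U$ to a line. Such a map factors through $\F_p(1-d)$, so $\bar y$ would be a multiple of $c$ on $H_1$. This is a contradiction.
\end{proof}

\begin{lemma}\label{irregular}
Let $f\le2$ and $a=1$, and let $d$ be irregular. There are an integer $h\le2$, test pairs indexed by $1\le i,k\le h$, and constants $\mu_{ik}$ such that $(\phi_{ik})\colon H_0'\to M_h(\F_p)$ is a surjective homomorphism, and $d$ is blocked whenever $\det(\Phi_{ik}(\sigma)-\mu_{ik})\ne0$.
\end{lemma}
\begin{proof}
We may assume that the cocycle $\kappa_m|_{G_N}\bmod p$ is independent of $q$. This is automatic if $f=1$. If $f=2$, we normalize $\kappa_m$ to vanish at a fixed element of $G_N\setminus\ker\omega$.

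Let $A\subset Z_d$ and $B\subset H^1(\Gamma,\F_p(d-1))$ consist of the elements whose cup product with $\kappa_m$ is trivial at $N$. Put $h=\dim A$. By Lemma \ref{exist}(1), we have $\dim H^1(\Gamma,\F_p(d-1))\ge2$. If $f=2$, then $H^2(\Q_N,\F_p(w))=0$ for even $w$, so $h\le2\le\dim B$. If $f=1$, our choice of $q\bmod N$ gives $h\le1\le\dim B$, and all elements of $A$ and $B$ restrict to multiples of $\kappa_m$ on $G_N$. In both cases $A$ and $B$ are orthogonal at $N$.

Choose a basis $c_1,\dots,c_h$ of $A$, and cocycles $y_1,\dots,y_h$ with independent classes in $B$. Our test pairs are $(y_k,c_i)$. Since $1-d\not\equiv d-1$, these $2h$ cocycles are linearly independent on $H_0$. The surjectivity now follows from \eqref{comm}.

Let $(z_0,z_1,z_2)$ be an $\F_p$-valued solution of \eqref{system} vanishing on $G_p$. Then $z_0=\sum\lambda_ic_i\in A$. Apply Lemma \ref{recip} to the pair $(y_k,z_0)$, with $\phi=\sum_i\lambda_i\phi_{ik}$, $\alpha=m$ and $\psi=z_1$. The invariant at $p$ is $\sum_i\lambda_i\inv_p(\kappa_m\cup\phi_{ik})$, which is a linear form in the $\lambda_i$ with constant coefficients.

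We claim that the same is true at $N$. The tuples $((\lambda_i),z_1,z_2)$ that solve \eqref{system} on $G_N$ form a vector space. On this space $\inv_N(\kappa_m\cup\phi+z_1\cup y_k)$ is a linear form, and neither the space nor the form depends on $q$. It suffices to see that the form vanishes when all $\lambda_i=0$. In that case $z_1$ is a character of $G_N$ with $\kappa_m\cup z_1=0$ in cohomology. If $f=2$, then $z_1$ is unramified, and $v_N(m)=1$ forces $z_1=0$. If $f=1$, then $z_1$ is a multiple of $\kappa_m$, so it is orthogonal to $y_k$. This proves the claim.

We obtain $\sum_i\lambda_i(\Phi_{ik}(\sigma)-\mu_{ik})=0$ for all $k$, with constants $\mu_{ik}$. If the determinant is non-zero, then $z_0=0$.
\end{proof}

\subsection{Choosing $q$ and $a$}
\begin{proof}[Proof of Proposition \ref{choice}]
Let $\sigma_0\in\Gamma$ act on the $Np^2$-th roots of unity through the residue class fixed in Section \ref{obstructions}. Condition (iii) has already been arranged. The functions $\Phi$ factor through a finite quotient of $\Gamma$. By the Chebotarev density theorem, it is therefore enough to find one $\sigma\in\sigma_0H_0'$ satisfying the requirements below. We use the fact that a non-zero polynomial of degree less than $p$ does not vanish identically on an $\F_p$-vector space.

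We first deal with (ii) when $f\ge2$. There is nothing to prove if $Z_4=0$. Otherwise $f\mid4$, so $e_3=0$ and $Z(W_3/W_2)=0$. An element of order $p$ in $Z(W_4/W_2)$ is then an $\F_p$-valued solution of the first two equations of \eqref{system} with $z_0\ne0$. So (ii) will follow when we use Lemma \ref{even} to block $d=4$.

\smallskip
\emph{The case $f=2$.} Take $a=1$. We have $Z_d=0$ for odd $d$. For each even regular class $d$ with $Z_d\ne0$, Lemma \ref{exist}(2) supplies a cocycle $y$ in $\F_p(d-1)$ as in Lemma \ref{even}, and we require $\Phi(\sigma)-\mu_1-\mu_0\ne0$. For each irregular class we require the determinant in Lemma \ref{irregular} to be non-zero.

Write $\sigma=\sigma_0\gamma$, and view $\gamma$ in a finite elementary abelian quotient of $H_0'$ through which all the $\phi$ factor. By \eqref{comm}, each requirement is the non-vanishing of a non-zero polynomial in $\gamma$. There is at most one polynomial for each of the $(p-1)/2$ even classes. Each has degree at most $2$, and the one for $d\equiv0$ has degree $1$. Their product has degree at most $p-2$, so a suitable $\gamma$ exists.

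\smallskip
\emph{The case $f=1$.} Take $a=1$. The regular $d$ are blocked by (iii), and for irregular $d$ we impose the requirement of Lemma \ref{irregular}. If (ii) fails, there is a $(z_0,z_1)\in Z(W_4/W_2)$ with $z_0$ of order $p$. Note that $e_3\le v_p(N^3-1)=e_1$.

Suppose that $e_3<e_1$. Since $pz_1\in Z(W_3/W_2)$, Lemma \ref{Zd}(3) gives $p^{e_1}z_1=0$. So $\kappa_m\cup z_0$ vanishes in $H^2(\Q_N,p^{-e_1}\Z/\Z)$. As $\zeta_{p^{e_1}}\in\Q_N$, this group is the $p^{e_1}$-torsion of the Brauer group of $\Q_N$, and $H^2(\Q_N,\F_p)$ injects into it. This contradicts (iii), so (ii) holds.

Suppose that $e_3=e_1$ and $Z_4\ne0$. Then $\xi_N=0$, so $\xi$ is represented by a cocycle $y\colon\Gamma\to\Z_p(3)$ vanishing on $G_N$. By Lemma \ref{even} with $Y=\Z_p(3)$, condition (ii) follows from one requirement of degree $1$.

In either case we have at most one requirement for each even class, of degree at most $1$ for $d\equiv0$. We conclude as for $f=2$.

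\smallskip
\emph{The case $f\ge3$.} Now $p$ is regular, and only the $(p-1)/f$ classes $d$ divisible by $f$ can have $Z_d\ne0$. For an even class with $Z_d\ne0$, we apply Lemmas \ref{exist}(2) and \ref{even} with $Y=\F_p(d-1)$ and require $\Phi(\sigma)\ne\mu_1$. For an odd class in case (2) of Lemma \ref{odd}, we require $\Phi(\sigma)\ne\mu$.

As before, there is a $\sigma_1\in\sigma_0H_0'$ meeting the even requirements. On the coset $\sigma_1H_1'$, every requirement is the non-vanishing of an affine function. The even ones are non-zero at $\sigma_1$, and the odd ones are non-constant. There are fewer than $p$ of them, so some $\sigma\in\sigma_1H_1'$ meets them all.

Let $q$ be a corresponding prime. We must avoid $a=0$ and $a=a_0$, at most one value of $a$ for each even class, and at most two for each odd class. If $f$ is even, there are no odd classes. If $f$ is odd, half of the classes are odd. The number of excluded values is therefore at most
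\[
2+\frac{3(p-1)}{2f}\le\frac{p+3}{2}<p.
\]
Any remaining $a$ satisfies (i) and (ii).
\end{proof}

\section{The fields $\Q(N^{1/5})$ and $\Q(N^{1/7})$}\label{small}
We now take $m=N$ and $p\in\{5,7\}$, so $p$ is regular. Define $Z(V)$ and $Z_d$ with $\Gamma$ in place of $G$. Parts (1) and (3) of Lemma \ref{Zd} are unchanged. For $d\equiv0$, the space $Z_d$ is a line if $N$ is a $p$-th power in $\Q_p$, and it is zero otherwise.

\begin{proof}[Proof of Theorem \ref{C}(a)]
Theorem \ref{A} gives $\#X_1\ge5$. By hypothesis $N$ is not a fifth power in $\Q_5$. So $Z_d=0$ unless $d\equiv2\bmod4$, and $\dim Z_2\le1$. As in the proof of Theorem \ref{B}, we represent elements of $X_1$ by cocycles $\Gamma\to C_1$ that vanish on $I_5$. This embeds $X_1$ in $Z(C_1/W_1)$, since $e_1=0$. The dual $T\Lambda_1$ of $C_1/W_1$ is free of rank one over $\Lambda/\nu_1\Lambda=\Z_5[\zeta_5]$. Hence the graded piece of $C_1$ in level $d\ge2$ is $\F_5(1-d)$.

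Suppose that $\#X_1>5$. Then some $z\in X_1$ has level $d\ge6$ with $d\equiv2\bmod4$. Let $\bar z\in Z(E)$ be its image in
\[
E=(C_1\cap W_d)/(C_1\cap W_{d-4}).
\]
Put $L=\Q(\zeta_5,N^{1/5})$. Then $E$ is a uniserial $\F_5[\Gal(L/\Q)]$-module with factors $\F_5(-1)$, $\F_5$, $\F_5(1)$, $\F_5(2)$, listed from the top. The same is true of $E^\vee(1)$. Each is the quotient of length four of the projective cover of $\F_5(-1)$, which is uniserial. So there is a perfect equivariant pairing $E\times E\to\F_5(1)$. The invariants of $\bar z\cup\bar z$ vanish away from $N$, and therefore $\inv_N(\bar z\cup\bar z)=0$.

We now compute this class directly. Put $k=\Q_N(\zeta_5)$ and $k'=k(N^{1/5})$. The restriction of $z$ to $G_{k'}$ is an unramified $G_N$-equivariant homomorphism, so its image lies in $C_1^{G_N}=W_1$. Hence $\bar z|_{G_k}$ is inflated from $\Gal(k'/k)=\langle\tau\rangle$. The element $v=\bar z(\tau)$ generates $E$, because the top component of $\bar z$ is ramified at $N$. The class of $\bar z\cup\bar z$ in $H^2(\langle\tau\rangle,\F_5)=\F_5$ is
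\[
\sum_{i=0}^4\langle\bar z(\tau^i),\tau^iv\rangle=-\Bigl\langle v,\sum_{s=1}^4s\tau^sv\Bigr\rangle=\langle v,\tau(\tau-1)^3v\rangle.
\]
This is non-zero, since $(\tau-1)^3v$ spans the socle of $E$. So over $k$ the class $\bar z\cup\bar z$ is that of a cyclic algebra $(k'/k,\zeta)$, with $\zeta$ a primitive fifth root of unity. Since $25\nmid N^2-1$, the element $\zeta$ is not a fifth power in the residue field of $k$. It is therefore not a norm from $k'$, and the algebra is not split. This contradicts $\inv_N(\bar z\cup\bar z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(b)]
For $p=7$, the character $\omega^3$ cuts out $\Q(\sqrt{-7})$. The ring class field of discriminant $-343$ is dihedral of degree $14$ over $\Q$ and unramified at the primes other than $7$. By Lemma \ref{unit}, it is the field cut out by $\xi\bmod7$. So $e_3>0$ if and only if $N$ splits completely in it, that is, if and only if $N=x^2+xy+86y^2$. Such a prime is odd, which forces $y$ to be even. The condition is thus equivalent to $N$ being of the form $x^2+343y^2$. Theorem \ref{A} now gives one implication.

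Conversely, assume that $f\in\{3,6\}$ and $e_3=0$, and suppose that $K_1$ has an unramified character of order $7$. It gives a non-zero class in $H^1(\Gamma,C_1[7])$, and $C_1[7]=W_7[7]$. Among the representatives vanishing on $I_7$, choose one, $z$, of least level $d\le7$. Let $z_0\ne0$ be its image in $\F_7(1-d)$.

If $d=1$ or $d=7$, then $z_0$ is a character of order $7$ ramified only at $N$, which is impossible. Otherwise $\F_7(1-d)^{I_7}=0$, so $z_0\in Z_d$. Lemma \ref{Zd} excludes $d=2,3,4,5$. Thus $d=6$, and $N$ has a seventh root in $\Q_7$. View $C_1[7]$ as the space of functions on the seventh roots of $N$, and let $w$ be the characteristic function of that root. It is fixed by $G_7$ and does not lie in $W_6$. So $\partial w$ vanishes on $G_7$ and has level exactly $6$. Since $Z_6$ is a line, subtracting a multiple of $\partial w$ lowers the level of $z$. This is a contradiction.
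\end{proof}

\begin{thebibliography}{LOXZ}

\bibitem[Cal]{Cal} F.~Calegari, post on the blog \emph{Persiflage}, as described in \cite[Section 1]{LW22}.

\bibitem[CE]{CE} F.~Calegari and M.~Emerton, \emph{On the ramification of Hecke algebras at Eisenstein primes}, Invent. Math. \textbf{160} (2005).

\bibitem[HHO]{HHO} W.~Hart, D.~Harvey and W.~Ong, \emph{Irregular primes to two billion}, Math. Comp. \textbf{86} (2017).

\bibitem[Iim]{Iim} K.~Iimura, \emph{On the $l$-rank of ideal class groups of certain number fields}, Acta Arith. \textbf{47} (1986).

\bibitem[Jau]{Jau} J.-F.~Jaulent, \emph{Unit\'es et classes dans les extensions m\'etab\'eliennes de degr\'e $n\ell^s$ sur un corps de nombres alg\'ebriques}, Ann. Inst. Fourier \textbf{31} (1981).

\bibitem[Kob]{Kob} H.~Kobayashi, \emph{Class numbers of pure quintic fields}, J. Number Theory \textbf{160} (2016).

\bibitem[Kur]{Kur} M.~Kurihara, \emph{Some remarks on conjectures about cyclotomic fields and $K$-groups of $\Z$}, Compositio Math. \textbf{81} (1992).

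\bibitem[LW22]{LW22} J.~Lang and P.~Wake, \emph{A modular construction of unramified $p$-extensions of $\Q(N^{1/p})$}, Proc. Amer. Math. Soc. Ser. B \textbf{9} (2022); arXiv:2109.04308.

\bibitem[LW25]{LW25} J.~Lang and P.~Wake, \emph{The Eisenstein ideal at prime-square level has constant rank}, Proc. Natl. Acad. Sci. USA \textbf{122} (2025).

\bibitem[LOXZ]{LOXZ} J.~Li, Y.~Ouyang, Y.~Xu and S.~Zhang, \emph{$\ell$-Class groups of fields in Kummer towers}, arXiv:1905.04966.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[SS]{SS} K.~Schaefer and E.~Stubley, \emph{Class groups of Kummer extensions via cup products in Galois cohomology}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[Sha]{Sha} R.~Sharifi, \emph{Massey products and ideal class groups}, J. Reine Angew. Math. \textbf{603} (2007).

\bibitem[Sou]{Sou} C.~Soul\'e, \emph{$K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie \'etale}, Invent. Math. \textbf{55} (1979).

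\bibitem[WWE]{WWE} P.~Wake and C.~Wang-Erickson, \emph{The rank of Mazur's Eisenstein ideal}, Duke Math. J. \textbf{169} (2020).

\bibitem[Was]{Was} L.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\end{thebibliography}
\end{document}
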